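\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\def\la{\langle}
\def\ra{\rangle}
\def\ot{\otimes}
\def\id{\mathrm{id}}
\def\tr{\mathrm{tr}}
\def\hgt{\mathrm{ht}\,}
\def\TT{\mathbb{T}}
\def\D{\mathcal{D}}
\def\out{\mathrm{out}}
\def\inn{\mathrm{in}}
\def\bi{\mathbf{i}}
\def\bj{\mathbf{j}}
\def\pf{\paragraph{Proof:}}
\def\qed{\hfill$\Box$\medskip}
\begin{document}

\begin{center}{\bf\large Long-Time Behavior of Twisted Quantum Lax Equations}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the spectrum and the long-time behavior of the twisted quantum Lax
equations of Jur\v co and Schupp for all $q$-deformed compact semisimple groups,
on every quantized symplectic leaf of full support. The joint spectrum of the
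Hamiltonians is purely absolutely continuous. The solution obtained by
factorization converges to a diagonal matrix whose entries are sorted by group
velocity, and the wave operators exist and are complete. This is a quantum
version of the theorem of Moser and Symes on the Toda lattice.
\end{abstract}

\section{Introduction}

The classical factorization method does two things for a Lax equation. It
produces the solution \cite{STS}, and in the compact case it shows where the
solution goes as $t\to\pm\infty$ \cite{Mo,Sy}. The first statement was quantized
by Jur\v co and Schlieker \cite{JSch} and, with a twist, by Jur\v co and Schupp
\cite{JS}. Their theorem is an algebraic identity in which the factors are
expressed through the propagator $e^{ith}$. It does not determine the spectrum
of $h$, and it does not exclude bound states. This paper quantizes the second
statement.

Several related results have appeared since \cite{JS}. Reshetikhin \cite{Re}
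proved degenerate integrability of the classical systems, and M\'esz\'aros
\cite{Me} proved that in type $A$ the untwisted quantum Hamiltonians form a
maximal commutative subalgebra. In the regular representation of a compact
quantum group, the distribution of the characters follows from the orthogonality
relations; see \cite{KW,VY} for the associated operator algebras and harmonic
analysis. This gives no information on a prescribed leaf, which has Haar measure
zero. The closest work is the scattering theory of Ruijsenaars \cite{Ru} and van
Diejen \cite{vD} for lattice models on a Weyl chamber, applied to $q$-difference
Toda chains by van Diejen and Emsiz \cite{vDE}. These models have as many degrees
of freedom as Hamiltonians, as do the leaves attached to Coxeter elements, and
the analysis starts from explicit eigenfunctions or an explicit orthogonality
measure. The general leaf has up to $(\dim K-\mathrm{rank}\,K)/2$ degrees of
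freedom, and we have no such formulas for it.

Our main result, Theorem~\ref{main} in Section 4, covers all Lie types, all
diagram twists and all leaves of full support. We take from \cite{Ru,vD} the
stationary phase argument and the sorting by group velocity. The new ingredient
is an estimate for characters (Proposition~\ref{decay}) that replaces knowledge
of the eigenfunctions. Unlike \cite{JS}, we do not treat arbitrary
quasitriangular Hopf algebras, since spectral questions require a Hilbert space.

\subsection{Classical asymptotics}

The model for our result is the following theorem.

\begin{thm}[Moser \cite{Mo}, Symes \cite{Sy}]
Let $L$ be a real symmetric tridiagonal matrix with positive off-diagonal
entries. Write $e^{tL}=O(t)B(t)$, with $O(t)$ orthogonal and $B(t)$ upper
triangular with positive diagonal. Then $O(t)^{-1}LO(t)$ solves the Toda
equations and converges to a diagonal matrix as $t\to\pm\infty$. The eigenvalues
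appear in decreasing order at $+\infty$ and in increasing order at $-\infty$.
\end{thm}

There are versions for unitary Lax matrices \cite{KN} and for full symmetric
matrices \cite{CSS}. The usual proof diagonalizes $L$ and picks the largest
exponential in each minor of $e^{tL}$. For a matrix of non-commuting operators
with continuous spectrum we need a different argument.

\subsection{Heisenberg equations on a compact quantum group}

Let $K$ be a simply connected compact semisimple Lie group with maximal torus
$\TT$, weight lattice $P$, dominant weights $P_+$, simple roots $\alpha_i$, Weyl
group $W$ and longest element $w_0$. Short roots have square length $2$, and
$\rho$ is the sum of the fundamental weights. We fix $0<q<1$ and put
\[
q_i=q^{(\alpha_i,\alpha_i)/2},\qquad \hgt\beta=(\rho,\beta),\qquad
[\lambda]=\min_i\,(\lambda,\alpha_i).
\]
Let $U$ be the quantized enveloping algebra, with
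$\Delta X_i^+=X_i^+\ot K_i+1\ot X_i^+$,
$\Delta X_i^-=X_i^-\ot1+K_i^{-1}\ot X_i^-$ and $(X_i^+)^*=X_i^-K_i$. The
irreducible unitary module $V_\lambda$ has a unit highest weight vector
$v_\lambda$ and weight spaces $V_\lambda^\nu$, with projections $p_\nu$.

Let $F$ be the Hopf $*$-algebra of matrix coefficients. On each
finite-dimensional unitary module $V$, the canonical element $T$ is a unitary in
$\mathrm{End}(V)\ot F$. Its entries are $T_{\xi\eta}=\la\xi|T|\eta\ra$. On a
tensor product it acts as $T_1T_2$, and $R_{12}T_1T_2=T_2T_1R_{12}$. We write
$c_{\xi\omega}=T_{\xi v_\omega}$ for $\xi\in V_\omega$, and
$c_\omega=T_{v_\omega v_\omega}$. The following facts are standard
\cite{KlS,KS,NT}.
\begin{itemize}
\item[(F1)] On a product of vectors of weights $\mu,\nu$, the matrix $R$ acts as
$q^{(\mu,\nu)}$ plus terms that raise the first weight and lower the second. One
has $R^*=R_{21}$, and $R^*R$ acts on $V_\mu\subset V_\omega\ot V_\lambda$ as
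$q^{(\mu,\mu+2\rho)-(\omega,\omega+2\rho)-(\lambda,\lambda+2\rho)}$.
\item[(F2)] One has $c_\omega c_\lambda=c_{\omega+\lambda}$, and the products
$c_{\eta\lambda}^*c_{\xi\omega}$ span $F$.
\item[(F3)] For unit vectors $\xi\in V_\lambda^\nu$ and $\eta\in V_\lambda$, the
Haar state $\tau$ satisfies
$\tau(T_{\xi\eta}^*T_{\xi\eta})=q^{-2\,\hgt\nu}/\dim_qV_\lambda\le
q^{2\,\hgt(\lambda-\nu)}$.
\end{itemize}

The twist $\phi$ is the automorphism of $U$ defined by a symmetry of the Dynkin
diagram. It may be trivial, and it may permute the simple factors. The
Hamiltonians form the commutative $*$-algebra $I^\phi$ of all $h\in F$ with
$\la yx,h\ra=\la\phi(x)y,h\ra$ for $x,y\in U$. For an invariant weight
$\lambda\in P_+^\phi$, let $\Theta$ be the unitary on $V_\lambda$ with
$\Theta v_\lambda=v_\lambda$ and $\Theta\phi(x)=x\Theta$. By the Peter--Weyl
decomposition, the twisted characters $\chi_\lambda=\tr(\Theta T)$ form a basis
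of $I^\phi$.

Let $S$ be the torus dual to the lattice $P^\phi$, with points $z=e^{ix}$,
$x\in\mathfrak a=\mathbb R\ot P^\phi$, and characters $z^\nu=e^{i(\nu,x)}$. The
group $\Gamma=W^\phi$ acts on $\mathfrak a$ as a reflection group, with sign
character $\epsilon$ and the dominant cone as a chamber. Jantzen's twining
formula \cite{Ja,Ho} gives the restriction of $\chi_\lambda$ to $\TT$:
\begin{equation}\label{weyl}
\chi_\lambda(z)=\delta(z)^{-1}\sum_{\gamma\in\Gamma}\epsilon(\gamma)
z^{\gamma(\lambda+\rho)},\qquad
\delta(z)=\sum_{\gamma\in\Gamma}\epsilon(\gamma)z^{\gamma\rho}.
\end{equation}
It holds for all $q$, because the traces of the finite order operator $\Theta$ on
weight spaces do not change under deformation. Restriction thus identifies
$I^\phi$ with the $\Gamma$-invariant trigonometric polynomials on $S$. The
$\chi_\lambda$ are orthonormal for the Weyl measure
$d\varpi=|\Gamma|^{-1}|\delta|^2dz$, and $\chi_\lambda^*=\chi_{-w_0\lambda}$. We
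use (\ref{weyl}) to define $\chi_\lambda$ for all $\lambda\in P^\phi$. Each of
these elements is zero or, up to sign, a basis element.

As in \cite{JS}, the equation of motion is $i\dot f=[h,f]$, so that
$f(t)=e^{-ith}fe^{ith}$. Put
\[
m_+=\la T_1R_{12},h\ot\id\ra,\qquad m_-=\la T_1R_{21}^{-1},h\ot\id\ra,\qquad
M^\pm=1\ot h-m_\pm .
\]

\begin{thm}[Jur\v co, Schupp \cite{JS}]\label{js}
For $h\in I^\phi$ one has $\phi(m_\pm)T=Tm_\pm$ and $[m_+,m_-]=0$. Consequently
$i\dot T=\phi(M^\pm)T-TM^\pm$. The elements $g_\pm(t)=e^{-ith}e^{itm_\pm}$
satisfy $i\dot g_\pm=M^\pm(t)g_\pm$ and
\[
g(t):=e^{-it(M^+-M^-)(0)}=g_-(t)^{-1}g_+(t),\qquad
T(t)=\phi(g_\pm(t))\,T(0)\,g_\pm(t)^{-1}.
\]
\end{thm}

Below, $C$ and $c$ denote positive constants. They may depend on data that are
held fixed, but never on $\lambda,\nu,\beta$ or $t$.

\section{Twisted characters on quantized leaves}

The $i$-th subgroup $SU_{q_i}(2)$ defines a representation $\pi_i$ of $F$ on
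$\ell^2(\mathbb N)$. In the fundamental matrix of this subgroup, $T_{11}$ acts by
$e_n\mapsto(1-q_i^{2n+2})^{1/2}e_{n+1}$, $T_{22}$ acts by the adjoint, and
$T_{12},T_{21}$ act diagonally. For a reduced word $\bi=(i_1,\dots,i_\ell)$ of
$w\in W$ and for $u\in\TT$, put
\[
\pi_{w,u}=\pi_{i_1}\ot\cdots\ot\pi_{i_\ell}\ot\mathrm{ev}_u .
\]
Soibelman \cite{So} proved that these are all the irreducible
$*$-representations, and that up to equivalence they do not depend on the word.
They correspond to the symplectic leaves of $K$.

We say that $w$ has \emph{full support} if $\bi$ meets every $\phi$-orbit of
simple roots. From now on we fix such a $w$ and any $u$, and let $F$ act on
$H=\ell^2(\mathbb N^\ell)$ by $\pi_{w,u}$. The linear span of the basis vectors
$e_n$ is denoted by $\D$.

\subsection{Comparison with the Haar state}

Let $\sigma_\TT$ be the Haar state of $\TT$, and let $*$ denote convolution. The
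matrix $\la e_n|\pi_i(T)|e_n\ra$ maps weight $\nu$ to weight $s_i\nu$. Hence the
vector state of $e_n$ commutes with $\sigma_\TT$ under convolution. We call their
product $\sigma_{i,n}$. The Haar state of the subgroup generated by $\TT$ and
$SU_{q_i}(2)$ is
\begin{equation}\label{kappa}
\kappa_i=(1-q_i^2)\sum_{n\ge0}q_i^{2n}\sigma_{i,n},\qquad\mbox{and}\qquad
\kappa_i*\sigma_{i,n}=\kappa_i .
\end{equation}
For a word $\bj=(j_1,\dots,j_k)$ and $n\in\mathbb N^k$, put
$\kappa_\bj=\kappa_{j_1}*\cdots*\kappa_{j_k}$ and
$\sigma_{\bj,n}=\sigma_{j_1,n_1}*\cdots*\sigma_{j_k,n_k}$. For the empty word both
mean $\sigma_\TT$.

If $\bj$ is a reduced word of $y\in W$, let
$\beta_a=s_{j_k}\cdots s_{j_{a+1}}\alpha_{j_a}$. These are positive roots. For
$s>0$ define
\[
\tau_{y,s}=\sum_nq^{s|n|}\sigma_{\bj,n},\qquad |n|=\sum_an_a\,\hgt\beta_a .
\]
We use two results of Reshetikhin and Yakimov \cite[Proposition 4.3 and Theorem
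5.2]{RY}, rewritten for $q<1$. First, if $\xi\in V_\rho$ is a unit vector of
weight $y\rho$, then $\pi_{y,u}(c_{\xi\rho})$ is diagonal, and its modulus divided
by its norm is $q^{|n|}$. It follows that $\tau_{y,s}$ does not depend on the
reduced word. Second, $\tau$ is a positive multiple of $\tau_{w_0,2}$.

\begin{lemma}\label{haar}
Suppose that the word $\bj$ has a reduced word of $w_0$ as a subword. Then for
all $\lambda\in P_+$ and all unit vectors $\xi\in V_\lambda^\nu$,
$\eta\in V_\lambda$,
\[
\kappa_\bj(T_{\xi\eta}^*T_{\xi\eta})\le Cq^{c\,\hgt(\lambda-\nu)} .
\]
\end{lemma}

\pf If $s_iy>y$, prefixing $i$ to a reduced word of $y$ keeps the roots
$\beta_a$ and adds one more. So (\ref{kappa}) gives
$\kappa_i*\tau_{y,s}\le\tau_{s_iy,s'}$ for sufficiently small $s'>0$.

If $s_iy<y$, choose a reduced word of $y$ that begins with $i$. Then
$\tau_{y,s}=\sigma*\tau_{s_iy,s}$, where $\sigma$ is a summable positive
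combination of the $\sigma_{i,n}$. By (\ref{kappa}) and the first case,
\[
\kappa_i*\tau_{y,s}=\sigma(1)\,\kappa_i*\tau_{s_iy,s}\le C\tau_{y,s'} .
\]
Induction on the length of the word gives $\kappa_\bj\le C\tau_{y,s}$ for some
$s\in(0,2]$, where $y$ is the Demazure product of $\bj$. By hypothesis $y=w_0$.

Put $d=\hgt(\lambda-\nu)$. Let $r_n\in[0,1]$ be the value on
$T_{\xi\eta}^*T_{\xi\eta}$ of the $n$-th state in the sum defining
$\tau_{w_0,s}$. By (F3), $q^{2|n|}r_n\le Cq^{2d}$. Hence
$r_n\le r_n^{s/4}\le Cq^{s(d-|n|)/2}$, and
\[
\sum_nq^{s|n|}r_n\le Cq^{sd/2}\sum_nq^{s|n|/2}\le Cq^{sd/2}.
\]
\qed

\subsection{Decay away from the highest weight}

Write $\chi_\lambda=\sum_\nu\chi_\lambda^\nu$, with
$\chi_\lambda^\nu=\tr(\Theta Tp_\nu)$. Weights that are not $\phi$-invariant are
included in this sum. The next estimate shows that on a fixed vector only the top
of $V_\lambda$ contributes to the trace.

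\begin{prop}\label{decay}
For $\psi\in\D$, $\lambda\in P_+^\phi$ and all weights $\nu$ of $V_\lambda$,
\[
\|\chi_\lambda^\nu\psi\|\le Cq^{c\,\hgt(\lambda-\nu)} .
\]
\end{prop}

\pf For a positive functional $\sigma$ on $F$, define a positive map of
$\mathrm{End}\,V_\lambda$ by $\hat\sigma(X)=(\id\ot\sigma)(T^*(X\ot1)T)$. The map
belonging to $\sigma*\sigma'$ is $\hat\sigma'\circ\hat\sigma$. If
$\sigma\le C\sigma'$, then $\hat\sigma(X)\le C\hat\sigma'(X)$ for $X\ge0$.

We may assume $\psi=e_n$. Let $\sigma$ be its vector state and let $\psi'$ be any
unit vector. Put
\[
a=\la\psi'|\pi_{w,u}(T)|\psi\ra\in\mathrm{End}\,V_\lambda,\qquad
A=p_\nu\Theta\,a\,p_\nu .
\]
Then $\tr A=\la\psi',\chi_\lambda^\nu\psi\ra$. For $X\ge0$ we have
$a^*Xa\le\hat\sigma(X)$ and
$p_\nu Xp_\nu\le\sum_\mu p_\mu Xp_\mu=\hat\sigma_\TT(X)$. Moreover
$\sigma_\TT*\sigma*\sigma_\TT=\sigma_{\bi,n}\le C\kappa_\bi$ by (\ref{kappa}).
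Since $\Theta$ permutes the weight spaces, we obtain
\begin{equation}\label{step}
A^*XA\le C\,\hat\kappa_\bi(\Theta^*X\Theta),\qquad X\ge0,
\end{equation}
with $C$ independent of $\psi'$.

Now let $N$ be the order of $\phi$ times the length of $w_0$, and iterate
(\ref{step}) $N$ times. We use $\Theta^N=1$ and
$\Theta^*\hat\kappa_i(X)\Theta=\hat\kappa_{\phi(i)}(\Theta^*X\Theta)$. The result
is
\[
(A^N)^*A^N=(A^N)^*p_\nu A^N\le C\hat\kappa_\bj(p_\nu),\qquad
\bj=(\phi^{N-1}\bi,\dots,\phi\bi,\bi).
\]
Since $w$ has full support, $\bj$ splits into as many consecutive blocks as the
length of $w_0$, each containing every letter. So Lemma~\ref{haar} applies. For a
unit vector $\eta$, with $\xi$ running over an orthonormal basis of
$V_\lambda^\nu$, it gives
\[
\|A^N\eta\|^2\le C\sum_\xi\kappa_\bj(T_{\xi\eta}^*T_{\xi\eta})
\le C\dim V_\lambda^\nu\;q^{c\,\hgt(\lambda-\nu)} .
\]
Every eigenvalue of $A$ has modulus at most $\|A^N\|^{1/N}$, so
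$|\tr A|\le\dim V_\lambda^\nu\,\|A^N\|^{1/N}$. Finally, $\dim V_\lambda^\nu$ is at
most Kostant's partition function of $\lambda-\nu$, which is bounded by a
polynomial in $\hgt(\lambda-\nu)$. This factor is absorbed by decreasing $c$.
\qed

\subsection{The joint spectrum}

\begin{prop}\label{spec}
The joint spectral measure of $I^\phi$ on $H$ is carried by $S/\Gamma$. For
$\psi\in\D$, the spectral measure of $\psi$ is $D_\psi\,d\varpi$, where
\[
D_\psi(z)=\sum_{\lambda\in P_+^\phi}\la\psi,\chi_\lambda\psi\ra\,
\overline{\chi_\lambda(z)}
\]
is real-analytic on $S$. In particular $\|\chi_\lambda\psi\|\le C$ for all
$\lambda\in P^\phi$.
\end{prop}

\pf Put $\lambda'=-w_0\lambda$. Comparing weight components in
$\chi_\lambda^*=\chi_{\lambda'}$ gives
$(\chi_\lambda^\nu)^*=\chi_{\lambda'}^{-\nu}$. We can therefore bound
$\la\psi,\chi_\lambda^\nu\psi\ra$ by applying Proposition~\ref{decay} on either
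side. Since $\hgt(\lambda-\nu)+\hgt(\lambda'+\nu)=2\,\hgt\lambda$, one of the two
bounds is at most $Cq^{c\,\hgt\lambda}$. The number of weights is polynomial in
$\hgt\lambda$, so
\[
|\la\psi,\chi_\lambda\psi\ra|\le Cq^{c\,\hgt\lambda}.
\]
For complex $x$ we have
$|\chi_\lambda(e^{ix})|\le\dim V_\lambda\,e^{C\|\mathrm{Im}\,x\|\,\hgt\lambda}$.
Hence the series for $D_\psi$ converges uniformly on a complex neighborhood of
$S$. By orthonormality, $\la\psi,f\psi\ra=\int fD_\psi\,d\varpi$ for all
$f\in I^\phi$.

Choose finitely many self-adjoint generators of $I^\phi$. They embed $S/\Gamma$
in a Euclidean space. The image of $D_\psi\,d\varpi$ and the joint spectral
measure of $\psi$ are compactly supported and have the same moments, so they are
equal. The first assertion follows because $\D$ is dense. The last follows from
$\|\chi_\lambda\psi\|^2=\int|\chi_\lambda|^2D_\psi\,d\varpi\le\max D_\psi$.
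\qed

Thus bounded measurable $\Gamma$-invariant functions on $S$ act on $H$, and
functions that agree almost everywhere define the same operator.

\section{Propagation of wave packets}

Let $J\subset F$ be the kernel of restriction to $\TT$. It contains all
commutators. We first show that when $[\lambda]$ is large, the vector
$\chi_\lambda\psi$ is almost annihilated by $J$, and $c_\omega$ acts on it by
shifting $\lambda$.

\subsection{Characters of large highest weight}

Fix $\omega\in P_+$, and let $\Pi$ be the projection onto
$V_{\lambda+\omega}\subset V_\omega\ot V_\lambda$. For a nonnegative integral
combination $\beta$ of simple roots, let $\Pi_\beta$ be the projection onto
$V_{\lambda+\omega}^{\lambda+\omega-\beta}$, and let $\Pi'_\beta$ be the
projection onto $v_\omega\ot V_\lambda^{\lambda-\beta}$. The following lemma is a
quantitative case of the tensor product rule for crystals \cite{Ka}. See
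\cite{VV} for estimates of this kind in rank one.

\begin{lemma}\label{cartan}
If $\hgt\beta\le[\lambda]$, then
$\|\Pi_\beta-\Pi'_\beta\|\le Cq^{[\lambda]-(\omega,\beta)}$.
\end{lemma}

\pf Every component of $V_\omega\ot V_\lambda$ other than $V_{\lambda+\omega}$ has
highest weight $\lambda+\omega-\gamma$, where $\omega-\gamma$ is a weight of
$V_\omega$ and $\gamma\ne0$. By (F1), $R^*R$ acts on it as
$q^{2(\lambda,\omega-\gamma)+O(1)}$. Since $(\lambda,\gamma)\ge[\lambda]$,
\[
R^*R\ge c\,q^{2(\lambda,\omega)-2[\lambda]}(1-\Pi).
\]
For $v\in V_\lambda^{\lambda-\beta}$, (F1) also gives
$R(v_\omega\ot v)=q^{(\omega,\lambda-\beta)}v_\omega\ot v$. Therefore
\[
\|(1-\Pi_\beta)\Pi'_\beta\|\le Cq^{[\lambda]-(\omega,\beta)} .
\]
If $\hgt\beta\le[\lambda]$, the coefficient of $\alpha_i$ in $\beta$ is at most
$(\lambda,\alpha_i^\vee)$. So both projections have rank equal to Kostant's
partition function of $\beta$. For projections of equal finite rank,
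$\|\Pi_\beta-\Pi'_\beta\|=\|(1-\Pi_\beta)\Pi'_\beta\|$.
\qed

\begin{lemma}\label{ideal}
For each $f\in J$ there are finitely many $c_{\xi_k\omega_k}$, with $\xi_k$ a
weight vector orthogonal to $v_{\omega_k}$, such that
$\|fv\|^2\le C\|v\|\sum_k\|c_{\xi_k\omega_k}v\|$ for all $v\in H$.
\end{lemma}

\pf The algebra $F$ and the ideal $J$ are graded by left and right weights, so we
may take $f$ homogeneous. Then $f^*f$ has degree zero. By (F2) it is a linear
combination of products $c_{\eta\omega}^*c_{\xi\omega}$ with $\xi,\eta$ of equal
weight. Use unitarity to replace each $c_\omega^*c_\omega$ by
$1-\sum_{\xi\perp v_\omega}c_{\xi\omega}^*c_{\xi\omega}$. This gives
$f^*f=a1+\sum_kf_kc_{\xi_k\omega_k}$, with $a\in\mathbb C$ and $f_k\in F$.
Restriction to $\TT$ shows that $a=0$. Now evaluate $\la v,f^*fv\ra$.
\qed

\begin{prop}\label{shift}
Fix $\psi\in\D$, $f\in J$ and $\omega\in P_+^\phi$. Then for all
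$\lambda\in P_+^\phi$,
\begin{align}
&\|f\chi_\lambda\psi\|\le Cq^{c[\lambda]},\qquad
\|fc_\lambda\|\le Cq^{c[\lambda]},\label{off}\\
&\|c_\omega\chi_\lambda\psi-\chi_{\lambda+\omega}\psi\|\le Cq^{c[\lambda]}.
\label{diag}
\end{align}
\end{prop}

\pf All the left-hand sides are bounded by Proposition~\ref{spec}, so we may take
$[\lambda]$ large. By Lemma~\ref{ideal}, it suffices to prove (\ref{off}) for
$f=c_{\xi\omega}$, where now $\omega\in P_+$ is arbitrary and $\xi\perp v_\omega$
is a unit weight vector.

Expand the characters into the components $\chi_\lambda^{\lambda-\beta}$ and
$\chi_{\lambda+\omega}^{\lambda+\omega-\beta}$. Choose $\varepsilon\in(0,1/2)$ so
small that $\hgt\beta\le2\varepsilon[\lambda]$ implies
$(\omega,\beta)\le[\lambda]/2$. In this range Lemma~\ref{cartan} gives
\begin{equation}\label{close}
\|\Pi_\beta-\Pi'_\beta\|\le Cq^{[\lambda]/2}.
\end{equation}
By Proposition~\ref{decay}, the components with $\hgt\beta>\varepsilon[\lambda]$
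contribute at most $Cq^{c[\lambda]}$ in total when applied to $\psi$. The number
of remaining $\beta$ and the ranks of their projections are polynomial in
$[\lambda]$. It is therefore enough to bound each remaining term, in operator
norm, by $Cq^{[\lambda]/2}$ times that rank.

For (\ref{off}), let $v$ run over an orthonormal basis of
$V_\lambda^{\lambda-\beta}$. Then
\[
c_{\xi\omega}\chi_\lambda^{\lambda-\beta}
=\sum_v\la\xi\ot\Theta^*v\,|\,T\,|\,v_\omega\ot v\ra .
\]
Since $T$ is unitary and commutes with $\Pi$, each summand has norm at most
\[
\|\Pi(\xi\ot\Theta^*v)\|+\|(1-\Pi)(v_\omega\ot v)\| .
\]
The second term is bounded by (\ref{close}). The vector $\xi\ot\Theta^*v$ has
weight $\lambda+\omega-\beta'$ with
$\hgt\beta'=\hgt\beta+O(1)\le2\varepsilon[\lambda]$, and $\Pi'_{\beta'}$
annihilates it. So the first term is bounded by (\ref{close}) for $\beta'$. This
proves the first estimate in (\ref{off}). The case $\beta=0$ proves the second,
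because $\chi_\lambda^\lambda=c_\lambda$.

For (\ref{diag}), the weight $\omega$ is invariant and $\Theta\ot\Theta$ restricts
to $\Theta$ on $V_{\lambda+\omega}$. Hence
\[
c_\omega\chi_\lambda^{\lambda-\beta}-\chi_{\lambda+\omega}^{\lambda+\omega-\beta}
=\tr\big((\Theta\ot\Theta)\,T\,(\Pi'_\beta-\Pi_\beta)\big).
\]
The norm of this operator is at most the trace norm of $\Pi'_\beta-\Pi_\beta$, and
(\ref{close}) applies again.
\qed

The $c_\omega$ are contractions and $[\lambda+k\rho]\ge[\lambda]+k$. Summing
(\ref{diag}) for $\omega=\rho$ along $\lambda,\lambda+\rho,\dots$ gives
\begin{equation}\label{unif}
\|c_{n\rho}\chi_\lambda\psi-\chi_{\lambda+n\rho}\psi\|\le Cq^{c[\lambda]},
\qquad\mbox{uniformly in }n\ge0 .
\end{equation}

\subsection{Stationary phase}

Let $h=h^*\in I^\phi$, and let $E$ be the corresponding real function on $S$. Its
gradient $\nabla E(z)\in\mathfrak a$ is the group velocity. We call $h$
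\emph{regular} if $(\alpha,\nabla E)$ is not identically zero for any root
$\alpha$. If $K$ is simple, or more generally if $\phi$ permutes the simple
factors transitively, every non-scalar $h$ is regular. Indeed, $\Gamma$ is then
irreducible on $\mathfrak a$, so the values of $\nabla E$ span $\mathfrak a$,
which contains $\rho$.

Assume from now on that $h$ is regular, and put
\[
S_\out=\{z\in S:\ (\alpha_i,\nabla E(z))>0\mbox{ for all }i\},\qquad
S_\inn=w_0S_\out .
\]
The open sets $\gamma S_\out$, $\gamma\in\Gamma$, are disjoint. Their union
$S_{\rm reg}$ has full measure, since $E$ is analytic. For $\nu\in P^\phi$, let
$z_\out^\nu$ be the $\Gamma$-invariant function that equals $z^\nu$ on $S_\out$,
and define $z_\inn^\nu$ in the same way. These functions act on $H$ as unitaries,
and $z_\out^\nu=z_\inn^{w_0\nu}$.

For $b\in C_c^\infty(S_\out)$, expand
\[
e^{itE}b=\sum_{\lambda\in P^\phi}b_\lambda(t)\,z^{\lambda+\rho}.
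\]
Choose a compact neighborhood $B$ of $\nabla E(\mathrm{supp}\,b)$ inside the open
dominant chamber, and put $\Lambda_t=\{\lambda\in P^\phi:\lambda+\rho\in tB\}$.
For $\lambda\notin\Lambda_t$, the gradient of the phase $tE-(\lambda+\rho,x)$ has
length at least $c(t+\|\lambda+\rho\|)$ on the support of $b$. Repeated
integration by parts \cite[Theorem XI.14]{RS} gives, as $t\to+\infty$,
\begin{equation}\label{phase}
\sum_{\lambda\notin\Lambda_t}|b_\lambda(t)|=O(t^{-\infty}),\qquad
\sum_{\lambda\in\Lambda_t}|b_\lambda(t)|\,q^{c[\lambda]}=O(t^{-\infty})
\quad\mbox{for every }c>0 .
\end{equation}
Here $O(t^{-\infty})$ means decay faster than every power. The second relation
holds because the $b_\lambda(t)$ are bounded, $\Lambda_t$ has polynomial size, and
$[\lambda]$ grows linearly in $t$ on $\Lambda_t$. In particular
$\Lambda_t\subset P_+^\phi$ for large $t$.

A \emph{packet} is a vector $\Psi=G\psi$, with $\psi\in\D$ and
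$G\in C_c^\infty(S_{\rm reg})$ invariant under $\Gamma$. By
Proposition~\ref{spec}, packets span a dense subspace of $H$.

\begin{prop}\label{packet}
Let $\Psi$ be a packet and put $\Psi_t=e^{ith}\Psi$. For $f\in J$ and
$\omega\in P_+^\phi$, as $t\to+\infty$,
\[
\|f\Psi_t\|=O(t^{-\infty}),\qquad
\|(c_\omega-z_\out^\omega)\Psi_t\|=O(t^{-\infty}).
\]
For $\omega=n\rho$ the second estimate is uniform in $n$.
\end{prop}

\pf Take $b=1_{S_\out}\delta G$. Then
$\delta G=\sum_\gamma\epsilon(\gamma)\,b\circ\gamma^{-1}$. By (\ref{weyl}),
$e^{itE}G=\sum_\lambda b_\lambda(t)\chi_\lambda$ in $L^2(\varpi)$. Replacing $G$
by $z_\out^\omega G$ multiplies $b$ by $z^\omega$. Since $D_\psi$ is bounded, we
obtain
\begin{equation}\label{expand}
\Psi_t=\sum_{\lambda\in P^\phi}b_\lambda(t)\chi_\lambda\psi,\qquad
z_\out^\omega\Psi_t=\sum_{\lambda\in P^\phi}b_\lambda(t)\chi_{\lambda+\omega}\psi .
\end{equation}
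The vectors $\chi_\lambda\psi$ are uniformly bounded, so by (\ref{phase}) both
sums can be restricted to $\Lambda_t$. On $\Lambda_t$, apply (\ref{off}),
(\ref{diag}) or (\ref{unif}), and then the second relation in (\ref{phase}).
\qed

\subsection{The free system}

The reference dynamics lives on the unitary asymptote \cite{SNF} of the commuting
contractions $c_\omega$, $\omega\in P_+^\phi$. The decreasing limit
$\|v\|_0=\lim_n\|c_{n\rho}v\|$ is a Hilbert seminorm on $H$. Each $c_\omega$
preserves it, because $c_{k\rho-\omega}c_\omega=c_{k\rho}$ for large $k$. Complete
$H$ in this seminorm and take the minimal unitary extension of the resulting
commuting isometries.

We obtain a Hilbert space $H_0$, a unitary representation $\nu\mapsto Y^\nu$ of
the lattice $P^\phi$ on it, and a contraction $\iota:H\to H_0$ such that
\[
\|\iota v\|=\|v\|_0,\qquad \iota c_\omega=Y^\omega\iota .
\]
The vectors $Y^\nu\iota v$ span a dense subspace. Functions on $S$ act on $H_0$
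through the spectral measure of $Y$. The free Hamiltonian is $h_0=E(Y)$, a linear
combination of lattice translations with constant coefficients. For $K=SU(2)$,
$H_0$ is $\ell^2(\mathbb Z)$ and $Y^\rho$ is the shift.

\begin{lemma}\label{jost}
For $\psi\in\D$ the limit $\Omega\psi=\lim_nY^{-n\rho}\iota\chi_{n\rho}\psi$
exists, and
$\|\iota\chi_\lambda\psi-Y^\lambda\Omega\psi\|\le Cq^{c[\lambda]}$ for
$\lambda\in P_+^\phi$.
\end{lemma}

\pf The sequence is Cauchy by (\ref{unif}). Moreover,
\[
Y^{-\lambda}\iota\chi_\lambda\psi-\Omega\psi
=\lim_nY^{-\lambda-n\rho}\,\iota\,
(c_{n\rho}\chi_\lambda-c_\lambda\chi_{n\rho})\psi .
\]
For fixed $\lambda$, (\ref{diag}) shows that
$c_\lambda\chi_{n\rho}\psi-\chi_{\lambda+n\rho}\psi\to0$. So (\ref{unif}) gives
the bound.
\qed

\section{Asymptotics of the solution}

We can now state the strengthened form of Theorem~\ref{js}. Matrix identities are
read in $\prod_\lambda\mathrm{End}(V_\lambda)\ot B(H)$. Limits of matrices are
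taken on each $V_\lambda\ot H$ separately.

\begin{thm}[main theorem]\label{main}
Let $w$ have full support, let $u\in\TT$, and let $h\in I^\phi$ be self-adjoint
and regular. The following statements hold in the representation $\pi_{w,u}$.
\begin{enumerate}
\item[(i)] The joint spectrum of $I^\phi$ is all of $S/\Gamma$ and is purely
absolutely continuous. Every vector in $\D$ has a real-analytic spectral density
with respect to the Weyl measure. The spectrum of $h$ is the interval $E(S)$, and
it is purely absolutely continuous.

\item[(ii)] For every real $t$, the factorization of Theorem~\ref{js} is a block
Cholesky decomposition $g(t)=g_+(t)^*g_+(t)$ of a positive invertible operator.
The unitary $Q(t)=g_+(t)g(t)^{-1/2}$ satisfies
\[
T(t)=\phi(Q(t))\,T(0)\,Q(t)^{-1}.
\]

\item[(iii)] There are unitary representations $\nu\mapsto Z_\out^\nu$ and
$\nu\mapsto Z_\inn^\nu$ of $P$ on $H$, commuting with $I^\phi$, such that in the
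strong topology
\[
\lim_{t\to+\infty}T(t)=\sum_\nu p_\nu\ot Z_\out^\nu,\qquad
\lim_{t\to-\infty}T(t)=\sum_\nu p_\nu\ot Z_\inn^\nu .
\]
On a dense subspace the convergence is faster than every power of $|t|$. For
$\nu\in P^\phi$, and hence for all $\nu$ when there is no twist,
\[
Z_\out^\nu=z_\out^\nu=Z_\inn^{w_0\nu}.
\]
The logarithmic derivatives $M^\pm(t)=i\dot g_\pm g_\pm^{-1}$ of the factors also
converge strongly:
\[
\lim_{t\to+\infty}M^\pm(t)
=\sum_\nu p_\nu\ot\big(E(z_\out)-E(z_\out q^{\pm\nu})\big),
\]
where $(zq^\nu)^\mu=z^\mu q^{(\nu,\mu)}$. The same formula holds at $-\infty$ with
$z_\inn$.

\item[(iv)] The strong limits
\[
W_\out=\lim_{t\to+\infty}e^{-ith_0}\iota\,e^{ith},\qquad
W_\inn=\lim_{t\to-\infty}e^{-ith_0}\iota\,e^{ith}
\]
exist. They are unitary maps from $H$ onto $1_{S_\out}(Y)H_0$ and
$1_{S_\inn}(Y)H_0$, respectively. One has $W_\out z_\out^\nu=Y^\nu W_\out$ for
$\nu\in P^\phi$, and
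\[
W_\out\psi=1_{S_\out}(Y)\,Y^{-\rho}\delta(Y)\,\Omega\psi,\qquad\psi\in\D .
\]
The same formulas hold for $W_\inn$ with $S_\inn$ and $z_\inn$. The operator
$\Omega$ does not depend on $h$.
\end{enumerate}
\end{thm}

Part (ii) is a short consequence of Theorem~\ref{js}. The substance of the theorem
is in (i), (iii) and (iv).

\pf
(i) Absolute continuity and analyticity are Proposition~\ref{spec}. For
$\psi\ne0$, the analytic function $D_\psi$ on the connected torus $S$ is nonzero
almost everywhere. So the joint spectrum is all of $S/\Gamma$. The statement on
$h$ follows because $\nabla E\ne0$ almost everywhere.

\medskip\noindent
(ii) On each module the $m_\pm$ are bounded, so all the exponential series
converge in norm. By (F1), $m_+$ and $m_-$ are block triangular for the weight
decomposition, in opposite directions. Let $\mathcal S$ be the antipode. Then
$\overline{\la x,f\ra}=\la\mathcal S(x)^*,f^*\ra$ and
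$((\mathcal S\ot\id)R)^*=R_{21}^{-1}$. Since $h=h^*$, this gives $m_+^*=m_-$.
Hence $g_-^{-1}=g_+^*$ and $g=g_+^*g_+$.

Because $m_+$ and $m_-$ commute, $g(t)^{1/2}=e^{it(m_+-m_-)/2}$. Therefore
$Q(t)=e^{-ith}e^{it(m_++m_-)/2}$, which is unitary. The formula for $T(t)$ follows
from $\phi(m_\pm)T=Tm_\pm$.

\medskip\noindent
Replacing $h$ by $-h$ exchanges the two directions of time. In (iii) and (iv) it
is therefore enough to consider $t\to+\infty$.

\medskip\noindent
(iii) We use Cook's argument \cite{RS}. Let $f\in F$ and let $\Psi$ be a packet.
Since $[h,f]\in J$, Proposition~\ref{packet} gives
\[
\Big\|\frac d{dt}f(t)\Psi\Big\|=\|[h,f]\Psi_t\|=O(t^{-\infty}).
\]
So $f(t)\Psi$ converges at the stated rate. The operators $f(t)$ are uniformly
bounded and packets span a dense subspace, so $f(t)$ has a strong limit $f_\out$.
The same holds for $f^*$. Hence $f\mapsto f_\out$ is a unital $*$-homomorphism.

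By Proposition~\ref{packet} this homomorphism annihilates $J$. It therefore
factors through $F/J=\mathbb C[P]$, and we define $Z_\out^\nu$ as the image of
$\nu$. The restriction of $T$ to $\TT$ is $\sum_\nu p_\nu\ot e^\nu$, which gives
the limit of $T(t)$. The image of the homomorphism is commutative. It contains
$I^\phi$, whose elements are constant in time. Thus the $Z_\out^\nu$ commute with
$I^\phi$.

For $\omega\in P_+^\phi$, the second estimate of Proposition~\ref{packet} says
that $c_\omega(t)\Psi\to z_\out^\omega\Psi$. So $Z_\out^\omega=z_\out^\omega$, and
these weights generate $P^\phi$.

It remains to restrict the entries of $m_\pm$ to $\TT$. Let $s\in\TT$. Since
$\Theta$ preserves heights, $\tr(\Theta sx)=0$ whenever $x$ strictly raises or
strictly lowers weights. By (F1), only the diagonal part of $R$ contributes. The
restriction of $m_\pm$ is therefore $\sum_\nu p_\nu\ot E(zq^{\pm\nu})$, and the
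limit of $M^\pm(t)$ follows.

\medskip\noindent
(iv) The proof has three steps.

a) \emph{Existence.} Let $\Psi=G\psi$ be a packet and $b=1_{S_\out}\delta G$. By
(\ref{expand}), Lemma~\ref{jost} and (\ref{phase}),
\[
\iota\Psi_t=\sum_{\lambda\in P^\phi}b_\lambda(t)Y^\lambda\Omega\psi+O(t^{-\infty})
=e^{ith_0}Y^{-\rho}b(Y)\Omega\psi+O(t^{-\infty}).
\]
So the limit $W_\out$ exists on packets, and hence on all of $H$, with
$W_\out G\psi=Y^{-\rho}b(Y)\Omega\psi$. This formula shows that the range lies in
$1_{S_\out}(Y)H_0$ and that $W_\out z_\out^\nu=Y^\nu W_\out$. Letting $G$ increase
to $1$ on $S_{\rm reg}$ gives the formula for $W_\out\psi$.

b) \emph{Isometry.} Let $\Psi$ be a finite sum of packets. By
Proposition~\ref{packet} and unitarity of $z_\out^{n\rho}$, we have
$\|c_{n\rho}\Psi_t\|=\|\Psi\|+O(t^{-\infty})$, uniformly in $n$. Let $n\to\infty$
and then $t\to\infty$. This gives $\|W_\out\Psi\|=\|\Psi\|$.

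c) \emph{Completeness.} The vectors $\zeta=Y^{-\rho}b(Y)\iota v$, with $v\in H$ and
$b\in C_c^\infty(S_\out)$, span a dense subspace of $1_{S_\out}(Y)H_0$. Since the
range of an isometry is closed, it suffices to show that each $\zeta$ is in the
range. Put
\[
v_t=\sum_{\lambda\in P_+^\phi}b_\lambda(t)\,c_\lambda v .
\]
By (\ref{phase}), $\iota v_t=e^{ith_0}\zeta+O(t^{-\infty})$.

Write $E=\sum_\nu E_\nu z^\nu$. Then
$\dot b_\lambda=i\sum_\nu E_\nu b_{\lambda-\nu}$. Choose
$\lambda_0\in P_+^\phi$ such that $\lambda_0+\nu$ is dominant whenever
$E_\nu\ne0$. The element
$f=\sum_\nu E_\nu c_{\lambda_0+\nu}-hc_{\lambda_0}$ belongs to $J$. By (F2),
(\ref{off}) and (\ref{phase}),
\[
\dot v_t-ihv_t=i\sum_{\lambda\in\Lambda_t}b_\lambda(t)\,fc_{\lambda-\lambda_0}v
+O(t^{-\infty})=O(t^{-\infty}).
\]
Hence $\Psi=\lim_te^{-ith}v_t$ exists. It satisfies
$\|e^{ith}\Psi-v_t\|\to0$, and so $W_\out\Psi=\zeta$.
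\qed

\subsubsection*{Examples and remarks}

For $K=SU(2)$ and $h=T_{11}+T_{22}$, part (iii) reads
\[
\lim_{t\to\pm\infty}T_{11}(t)=h/2\mp i\sqrt{1-h^2/4}.
\]
For $K=SU(n)$, take $h=\tr\,T+(\tr\,T)^*$ in the vector representation, so that
$E=2\sum_j\cos x_j$. On every leaf of full support, $T(t)$ tends to
$\mathrm{diag}(Z_1,\dots,Z_n)$ as $t\to+\infty$. The $Z_j$ are commuting
unitaries whose elementary symmetric functions are the fundamental characters.
They are ordered by $\mathrm{Im}\,Z_1\le\cdots\le\mathrm{Im}\,Z_n$, and the order
is reversed at $-\infty$. By (ii), the factorization problem thus performs a QR
algorithm on a matrix with non-commuting entries. Taking a power of a simple group
for $K$, with the cyclic shift as $\phi$, gives the result for periodic chains.

\medskip\noindent
\emph{Remark 1:} The support condition cannot be dropped. Suppose that $w$ misses
a $\phi$-orbit of simple roots, and let $\omega$ be the sum of the corresponding
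fundamental weights. Then $c_\omega$ acts as a scalar. Statements (i) and (iii)
would identify this scalar with $z_\out^\omega$, which has no eigenvectors.

\medskip\noindent
\emph{Remark 2:} Composing $\phi$ with conjugation by an element of $\TT$ gives
nothing new. As observed in \cite{JS}, an inner twist is removed by a translation
of $F$, and here the translation only changes the parameter $u$. The limits in
(iii) also hold in the regular representation, by dominated convergence, because
it is a direct integral of multiples of the $\pi_{w_0,u}$.

\medskip\noindent
\emph{Remark 3:} The scattering operator $W_\out W_\inn^*$ is a unitary that
carries $Y^{w_0\nu}$ to $Y^\nu$, and (iv) expresses it through $\Omega$. We do not
obtain a product formula for it such as those of \cite{vD,vDE}.

\end{document}
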